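# Hypergraph spectral sparsification from the area of a triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soma and Yoshida proved that every weighted hypergraph on $n$ vertices, undirected or directed, has an $\varepsilon$-spectral sparsifier with $O(n^3\log n/\varepsilon^2)$ hyperedges, and they gave a fast algorithm to find one. We give a half-page proof of their theorem, including its running time and success probability, and without the factor $\log n$. The analysis uses one Chernoff bound and the formula for the area of a triangle. In a separate section, a variant of the method gives a one-page elementary proof of the best known bound for directed hypergraphs, $O(n^2\log n/\varepsilon^2)$, which was previously proved by generic chaining.

## 1. Introduction

A *weighted directed hypergraph* $G=(V,E,w)$ has $n\ge2$ vertices and $m$ hyperarcs. Each hyperarc $e$ has a tail $T_e\subseteq V$, a head $H_e\subseteq V$ and a weight $w_e$. The tail and head may intersect. The *size* of $G$ is $p=\sum_e(|T_e|+|H_e|)$. The *energy* of $x\in\mathbb R^V$, written $x^\top L_G(x)$ in [SY], is

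$$
Q_w(x)=\sum_{e\in E}w_e\,q_e(x),\qquad q_e(x)=\max_{u\in T_e,\ v\in H_e}(x_u-x_v)_+^2 ,
$$

where $a_+=\max(a,0)$. Hyperarcs with zero weight, an empty tail or an empty head contribute nothing, and we discard them.

An undirected hyperedge $e$ is the special case $T_e=H_e=e$, for which $q_e(x)=\max_{u,v\in e}(x_u-x_v)^2$. Everything below therefore covers undirected hypergraphs too.

An *$\varepsilon$-spectral sparsifier* of $G$ is a reweighting $w'\in\mathbb R_{\ge0}^E$ such that

$$
(1-\varepsilon)Q_{w'}(x)\le Q_w(x)\le(1+\varepsilon)Q_{w'}(x)\qquad\text{for all }x\in\mathbb R^V.
$$

Its hyperarcs are those with $w'_e>0$. For $0<\varepsilon<1$ we have $(1-\varepsilon)(1+\frac\varepsilon2)\le1\le(1+\varepsilon)(1-\frac\varepsilon2)$, so it suffices to prove

$$
|Q_{w'}(x)-Q_w(x)|\le\tfrac\varepsilon2\,Q_w(x)\qquad\text{for all }x\in\mathbb R^V. \tag{1}
$$

### Previous results

The main result of Soma and Yoshida [SY, Theorems 1.1 and 1.2] is a randomized algorithm for undirected and directed hypergraphs. With probability at least $1-1/n$, it outputs an $\varepsilon$-spectral sparsifier with $O(n^3\log n/\varepsilon^2)$ hyperarcs, in time $O(pn+m\log(1/\varepsilon^2)+n^3\log n/\varepsilon^2)$. Their proof builds an ordinary graph for each of the $n!$ vertex orders, factors its Laplacian, and reduces the problem to copositivity of matrices. It is the simplest previous proof known to me.

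Later work obtained smaller sparsifiers by harder arguments. Below, $r$ is the largest size of a hyperedge.

* **Undirected hypergraphs.** Bansal, Svensson and Trevisan [BST] proved the bound $O(r^3n\log n/\varepsilon^2)$. Kapralov, Krauthgamer, Tardos and Yoshida [KKTY] proved $O(n\log^3n/\varepsilon^4)$. Lee [Lee] and Jambulapati, Liu and Sidford [JLS] proved $O(n\log n\log r/\varepsilon^2)$. Liu and Zhang [LZ] proved $O(n\log n/\varepsilon^2)$. All of these proofs use effective resistances and chaining.
* **Directed hypergraphs.** Oko, Sakaue and Tanigawa [OST] proved $O(n^2\log^3(n/\varepsilon)/\varepsilon^2)$ by iterated sampling and a multiscale discretization. Khanna, Putterman and Sudan [KPS] reduced the directed problem to the undirected one on $n^2+1$ vertices. Their reduction and the generic chaining theorem of [LZ] give the best known bound, $O(n^2\log n/\varepsilon^2)$.

### What is new

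The contribution of this paper is the proofs of the next two theorems. I do not claim that the size bounds are new.

**Theorem 1.** *Given a weighted undirected or directed hypergraph and $\varepsilon\in(0,1)$, the algorithm of Section 2 runs in time $O(pn+n^3/\varepsilon^2)$ and always outputs at most $n^2\lceil36n/\varepsilon^2\rceil$ hyperarcs. With probability at least $1-e^{-n}$, the output is an $\varepsilon$-spectral sparsifier.*

This is at least as strong as Theorems 1.1 and 1.2 of [SY] in size, time and success probability. As there, arithmetic operations and uniform random numbers have unit cost.

**Theorem 2.** *For every $\varepsilon\in(0,1)$, every weighted directed hypergraph has an $\varepsilon$-spectral sparsifier with at most $n^2\lceil336\,\varepsilon^{-2}\ln n\rceil$ hyperarcs. For rational weights, one can be found in polynomial time with probability at least $1-1/n$.*

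Theorem 2 is a supplement and is not used in the proof of Theorem 1.

### Standard tools

**Chernoff bound.** If $X$ is a sum of independent random variables with values in $[0,R]$, and $M\ge\mathbb EX$ and $0<\delta<1$, then

$$
\Pr\big[\,|X-\mathbb EX|>\delta M\,\big]\le2\exp\!\big(-\delta^2M/(3R)\big).
$$

The usual statement has $M=\mathbb EX$. The general case follows by adding constant summands in $[0,R]$ whose total is $M-\mathbb EX$.

**Alias method** [Vo]. After $O(k)$ preprocessing time, one can sample from a given distribution on $k$ points in $O(1)$ time per sample. This is used only for the running time.

We write $w(F)=\sum_{e\in F}w_e$ for $F\subseteq E$, and similarly for other vectors indexed by $E$. The elements of $P_e=T_e\times H_e$ are the *pairs of $e$*.

## 2. Proof of Theorem 1

**Algorithm.** Let $K=\lceil36n/\varepsilon^2\rceil$, and start with $w'=0$.

1. For each $(u,v)\in V\times V$, compute the total weight $d(u,v)$ of the hyperarcs $e$ with $(u,v)\in P_e$.
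2. Assign each hyperarc to one of its pairs with the smallest value of $d$. Let $C_{uv}$ be the class of hyperarcs assigned to $(u,v)$.
3. From each nonempty class $C$, draw $K$ hyperarcs with replacement, with probabilities proportional to their weights. All draws are independent. Each time $e\in C$ is drawn, add $w(C)/K$ to $w'_e$.

There are at most $n^2K$ draws, which gives the size bound. Steps 1 and 2 take time $O(n^2+\sum_e|T_e||H_e|)=O(n^2+pn)$, and Step 3 takes time $O(m+n^2K)$. By construction, $\mathbb Ew'_e=w_e$.

**The weight between any two vertex sets is preserved.** For $A,B\subseteq V$, let

$$
E(A,B)=\{e\in E:\ T_e\cap A\ne\emptyset,\ H_e\cap B\ne\emptyset\}.
$$

Fix $A$ and $B$ such that $F=E(A,B)$ is nonempty. Suppose that a class $C_{uv}$ contains some $e\in F$. Then $e$ has a pair $(a,b)\in A\times B$, and every hyperarc with that pair lies in $F$. By the choice in Step 2,

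$$
w(C_{uv})\le d(u,v)\le d(a,b)\le w(F).
$$

So every draw adds at most $w(F)/K$ to $w'(F)$. By the Chernoff bound,

$$
|w'(F)-w(F)|\le\tfrac\varepsilon2\,w(F) \tag{2}
$$

fails with probability at most $2e^{-\varepsilon^2K/12}\le2e^{-3n}$. If $F$ is empty, (2) is trivial. Hence (2) holds for all $4^n$ choices of $(A,B)$, except with probability at most $2\cdot4^ne^{-3n}\le e^{-n}$.

**The energy is an integral of these weights.** Fix $x\in\mathbb R^V$. For real numbers $s<t$, let

$$
F_{s,t}=E\big(\{u:x_u\ge t\},\ \{v:x_v\le s\}\big).
$$

A hyperarc $e$ lies in $F_{s,t}$ exactly when

$$
\min_{v\in H_e}x_v\ \le\ s\ <\ t\ \le\ \max_{u\in T_e}x_u .
$$

These points $(s,t)$ form a right isosceles triangle, possibly empty, of area $q_e(x)/2$. Multiplying by the weights and summing over $e$ gives

$$
Q_w(x)=2\iint_{s<t}w(F_{s,t})\,ds\,dt,\qquad Q_{w'}(x)=2\iint_{s<t}w'(F_{s,t})\,ds\,dt. \tag{3}
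$$

Integrating (2) with $F=F_{s,t}$ now gives (1). ∎

## 3. Comparison with the original proof

The quantities $d(u,v)$ are due to Soma and Yoshida. So is the idea of charging a hyperarc to its lightest pair, which they use to bound the sum of their sampling probabilities. The numbers $w(E(A,B))$ are also implicit in their paper, as matrix entries in which $A$ is a prefix and $B$ a suffix of a vertex order. Combining a Chernoff bound with a union bound over vertex sets is standard for *cut* sparsifiers; see, for example, [KK]. Identity (3) is a two-threshold form of the classical layer-cake formula.

There are three simplifications.

* **No linear algebra or vertex orders.** Identity (3) passes directly from sets to real vectors. It replaces the auxiliary graphs, the Laplacian factorization and the copositive cones of [SY, Sections 3–5]. The union bound is over $4^n$ pairs of sets instead of $n!$ orders, which removes the logarithm.
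* **No size analysis.** Each class receives the same number of draws, so the size bound holds by construction. We need neither a lemma on the sum of the sampling probabilities nor a tail bound on the number of sampled hyperarcs.
* **One case.** The same argument handles undirected and directed hypergraphs with arbitrary weights.

## 4. Supplement: proof of Theorem 2

We again draw $K$ hyperarcs for each pair. We now split the hyperarcs among their pairs so that the loads are balanced, and we show that $K=O(\log n/\varepsilon^2)$ then suffices.

Balanced weight assignments were introduced to hypergraph sparsification by Chen, Khanna and Nagda [CKN], who balance edge strengths. Effective resistances are balanced in [KKTY, Lee]. We balance only the loads, which gives an instance of Fujishige's lexicographically optimal base [Fu]. Treating pairs as coordinates follows [OST, KPS], and counting sets of hyperarcs through their maximizing pairs follows [OST]. For cut queries, Bao, Cai, Chen, He and Zhang [BCCHZ] obtain the same size bound for general sums of submodular functions, also using scalar concentration and union bounds.

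Let $\delta=\varepsilon/4$ and $K=\lceil21\delta^{-2}\ln n\rceil=\lceil336\,\varepsilon^{-2}\ln n\rceil$. The letters $i,j$ denote elements of $V\times V$.

**Balancing.** Split each weight as $w_e=\sum_{i\in P_e}z_{e,i}$ with $z_{e,i}\ge0$, and set $z_{e,i}=0$ for $i\notin P_e$. The *load* of $i$ is $\ell_i=\sum_ez_{e,i}$. Choose a splitting that minimizes $\sum_i\ell_i^2$, which exists by compactness. Put $\tau_e=\min_{j\in P_e}\ell_j$. Then

$$
z_{e,i}>0\quad\Longrightarrow\quad\ell_i=\tau_e, \tag{4}
$$

since otherwise moving a little of $z_{e,i}$ to a less loaded pair of $e$ would decrease $\sum_i\ell_i^2$. In particular, $\tau_e>0$.

**Sampling.** Start with $w'=0$. For each $i$ with $\ell_i>0$, make $K$ draws, choosing $e$ with probability $z_{e,i}/\ell_i$ and adding $\ell_i/K$ to $w'_e$. All draws are independent, and there are at most $n^2K$ of them. Let $Z_e$ be the total number of times $e$ is drawn, and let $\mu_e=\mathbb EZ_e$. By (4),

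$$
\tau_eZ_e=Kw'_e,\qquad\tau_e\mu_e=Kw_e. \tag{5}
$$

**The union bound.** Call a set of hyperarcs *basic* if it is nonempty and has the form

$$
B(i,\theta)=\{e:\ i\in P_e,\ \tau_e>\theta\}
$$

for some pair $i$ and real $\theta$. The numbers $\tau_e$ take at most $n^2$ values, so there are at most $n^4$ basic sets.

Let $F$ be a union of $k\ge1$ basic sets. Then $Z(F)$ is a sum of independent indicators, one for each draw. By the Chernoff bound with $M=\mu(F)+kK$,

$$
|Z(F)-\mu(F)|\le\delta\big(\mu(F)+kK\big) \tag{6}
$$

fails with probability at most $2e^{-\delta^2kK/3}\le2n^{-7k}$. So (6) holds for all $k$ and all such $F$, except with probability at most

$$
\sum_{k\ge1}n^{4k}\cdot2n^{-7k}=\frac2{n^3-1}\le\frac1n .
$$

Assume that it does. Note that (6) also holds for $k=0$ and $F=\emptyset$.

**Integration.** Fix $x\in\mathbb R^V$. For $i=(u,v)$, put $y_i=(x_u-x_v)_+^2$, so that $q_e(x)=\max_{i\in P_e}y_i$. For $s>0$, let

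$$
F_s=\{e:\tau_e\,q_e(x)>s\},\qquad I_s=\{i:\ell_i\,y_i>s\}.
$$

A hyperarc $e$ lies in $F_s$ exactly when $\tau_ey_i>s$ for some $i\in P_e$. Any such $i$ lies in $I_s$, because $\ell_i\ge\tau_e$. Hence

$$
F_s=\bigcup_{i\in I_s}B(i,s/y_i)
$$

is a union of at most $|I_s|$ basic sets, and (6) gives

$$
|Z(F_s)-\mu(F_s)|\le\delta\big(\mu(F_s)+K|I_s|\big). \tag{7}
$$

By (5),

$$
\int_0^\infty Z(F_s)\,ds=\sum_eZ_e\tau_e\,q_e(x)=KQ_{w'}(x),\qquad\int_0^\infty\mu(F_s)\,ds=KQ_w(x).
$$

Also,

$$
\int_0^\infty|I_s|\,ds=\sum_i\ell_iy_i=\sum_e\sum_{i\in P_e}z_{e,i}\,y_i\le\sum_ew_e\,q_e(x)=Q_w(x).
$$

Integrating (7) and dividing by $K$ gives $|Q_{w'}(x)-Q_w(x)|\le2\delta\,Q_w(x)$, which is (1).

Finally, the splitting is the solution of a convex quadratic program with $\sum_e|P_e|\le pn$ variables. Convex quadratic programs with rational data can be solved exactly in polynomial time [KTK]. ∎
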